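\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)},itemsep=0pt,topsep=3pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\Jcon}{J_{\mathrm{con}}}
\newcommand{\Jhyp}{J_{\mathrm{hyp}}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BJ}{\overline B_J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

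\title{\Large\bfseries Conical points and winning exceptional sets\\ for arbitrary rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a rational map $f$, let $E(f,y)$ consist of the points of the Julia set
whose orbit closure misses $y$. Ji proved that $E(f,y)$ is absolute winning
when $f$ has no neutral cycle, is expanding away from critical points and is
backward contracting. We replace these three hypotheses by one weaker
condition: the set of non-conical points contains no uniformly perfect set.
For maps expanding away from critical points this condition is also necessary.
The main step holds for every rational map: the conical Julia set and the
union of the hyperbolic sets are potential winning with the same exponents.
We apply this to targets of Hausdorff dimension zero, to topological
Collet--Eckmann maps and to finitely renormalizable quadratic polynomials, and
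we determine the real quadratic polynomials for which the conclusion fails.
\end{abstract}

\section{Introduction}

Throughout, $f:\CC\to\CC$ is a rational map of degree at least two and
$J=J(f)$ is its Julia set. The exceptional set of $Y\subset J$ is
\[
 E(f,Y)=\bigl\{x\in J:\overline{\{f^n(x):n\ge0\}}\cap Y=\varnothing\bigr\},
\]
and $E(f,y)=E(f,\{y\})$. We ask for which $f$ all the sets $E(f,y)$, $y\in J$,
are absolute winning on $J$ in the sense of McMullen~\cite{Mc10}.

Ji~\cite[Theorem~A]{Ji} recently showed that they are if $f$ has no neutral
cycle, is expanding away from critical points and is backward contracting.
Some hypothesis is needed, since the conclusion fails for the Feigenbaum
polynomial (Corollary~\ref{cor:real}). We give a geometric condition that is
sufficient for every rational map, and is necessary and sufficient for maps
expanding away from critical points. When it fails for such a map, we identify
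the best exponent with which all the sets $E(f,y)$ are still potential winning.

Winning results for exceptional sets were obtained by Tseng~\cite{Tseng} for
expanding circle maps, by Wu~\cite{Wu} for conformal expanding maps, and by
Duvall~\cite{Duvall} for intermittent interval maps. For rational maps, the
Hausdorff dimension of exceptional sets was studied by Abercrombie and
Nair~\cite{AN} and by Campos and Gelfert~\cite{CG}. To our knowledge, \cite{Ji}
is the only earlier winning result that allows critical points in $J$.
Badziahin, Harrap, Nesharim and Simmons~\cite[Section~1.2]{BHNS} proved that,
for the one-sided shift, the exceptional set of $Y$ is $\HD(Y)$-potential
winning, and suggested an extension to rational maps. Theorem~\ref{thm:B}
gives such an extension. It also gives a game counterpart of the known equality
between the dimension of the conical set and the hyperbolic dimension;
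see~\cite{Prz}.

The proof in~\cite{Ji} rests on nice couples around the critical points. Our
main argument makes no use of critical points. We encode the operation of
zooming in on $J$ and then iterating $f$ by a directed graph with finitely many
vertices at each scale. A compactness argument shows that either Alice can keep
the play in a finite part of this graph, or Bob can ensure that no vertex is
visited twice. The first alternative produces points of hyperbolic sets. The
second produces a uniformly perfect set of non-conical points.

\subsection{Notation}

Except in Section~\ref{sec:quadratic}, the distance $d$, the open balls
$B(x,r)$ and the derivatives are spherical. We put
$\BJ(x,r)=\{u\in J:d(u,x)\le r\}$, and $\HD$ denotes Hausdorff dimension. The
closure of the union of the forward orbits of the critical values is denoted
by $P(f)$.

For $x\in J$ and $\delta>0$, let $G_\delta(x)$ be the set of $n\ge0$ such that
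$f^n$ has an inverse branch on $B(f^n(x),\delta)$ sending $f^n(x)$ to $x$. The
{\it conical Julia set} is
\[
 \Jcon=\{x\in J:G_\delta(x)\text{ is infinite for some }\delta>0\}.
\]
A compact forward invariant set $\Lambda\subset J$ is {\it hyperbolic} if
$|Df^n|\ge c\lambda^n$ on $\Lambda$ for some $c>0$, $\lambda>1$ and all
$n\ge0$. Let $\Jhyp$ be the union of all hyperbolic sets. It is standard (see
for instance the proof of~\cite[Lemma~3.2]{Ji}) that
\begin{equation}\label{eq:alltimes}
 x\in\Jhyp\ \Longrightarrow\ G_\delta(x)=\{0,1,2,\dots\}
 \text{ for all small }\delta>0.
\end{equation}
In particular $\Jhyp\subset\Jcon$.

\begin{defi}
A nonempty compact set $X$ is {\it uniformly perfect} if there are
$\kappa\in(0,1)$ and $r_*>0$ such that, whenever $x\in X$ and $0<r\le r_*$,
some $x'\in X$ satisfies $\kappa r\le d(x,x')\le r$.
\end{defi}

\begin{defi}
The map $f$ is {\it expanding away from} a set $Y_0\subset J$ if every compact
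forward invariant subset of $J\setminus Y_0$ is hyperbolic.
\end{defi}

Expansion away from critical points, as assumed in~\cite{Ji,RLS}, is the case
where $Y_0$ is the finite set of critical points in $J$.

\begin{fact}\label{fact:zero}
We have $\HD(J\setminus\Jcon)=0$ in each of the following cases.
\begin{enumerate}
\item $f$ has no neutral cycle, is expanding away from critical points and is
backward contracting \textnormal{\cite[Corollary~6.3]{RLS}}.
\item $f$ satisfies the topological Collet--Eckmann condition
\textnormal{\cite[Section~1.4]{PRL}}.
\item No critical point in $J$ is recurrent; parabolic cycles are allowed. Here
$J\setminus\Jcon$ is countable \textnormal{\cite[Proposition~6.1]{Urb}}.
\end{enumerate}
\end{fact}

\subsection{Statement of results}

All games are played on $J$. Their rules are recalled in
Section~\ref{sec:prelim}.

\begin{theoalph}\label{thm:A}
For every rational map $f$ of degree at least two, the following are
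equivalent.
\begin{enumerate}
\item $J\setminus\Jcon$ contains no uniformly perfect set.
\item $\Jcon$ is absolute winning.
\item $\Jhyp$ is absolute winning.
\end{enumerate}
These conditions imply:
\begin{enumerate}[start=4]
\item $E(f,y)$ is absolute winning for every $y\in J$.
\end{enumerate}
If $f$ is expanding away from critical points, or more generally away from some
countable set, then all four conditions are equivalent.
\end{theoalph}

We have not been able to decide whether (4) implies (1) for a map that is not
expanding away from any countable set. We know of no such rational map.

For $S\subset J$, let $\sigma(S)$ be the least $s\ge0$ for which $S$ is
$s$-potential winning. Thus $S$ is absolute winning exactly when $\sigma(S)=0$.
The next theorem is the quantitative form of Theorem~\ref{thm:A}.

\begin{theoalph}\label{thm:B}
For every rational map $f$ of degree at least two and every set $Y\subset J$,
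\begin{gather}
 \sigma(\Jhyp)=\sigma(\Jcon)\le\HD(J\setminus\Jcon),\label{eq:B1}\\
 \sigma(E(f,Y))\le\max\{\sigma(\Jcon),\HD(Y)\}.\label{eq:B2}
\end{gather}
If $Y\cap P(f)=\varnothing$, then $\sigma(E(f,Y))\le\HD(Y)$. If $f$ is
expanding away from a countable set, then
\begin{equation}\label{eq:B3}
 \sup_{y\in J}\sigma(E(f,y))=\sigma(\Jcon).
\end{equation}
\end{theoalph}

The following is immediate from \eqref{eq:B1} and \eqref{eq:B2}. Ji's theorem
is the case of Fact~\ref{fact:zero}(1) with $Y$ countable.

\begin{coro}
If $\HD(J\setminus\Jcon)=0$, in particular in each case of
Fact~\ref{fact:zero}, then $E(f,Y)$ is absolute winning for every $Y\subset J$
with $\HD(Y)=0$.
\end{coro}

In the quadratic family, condition (1) can be checked without any assumption on
derivatives along the critical orbit. Renormalization is meant in the sense of
Douady and Hubbard, as in~\cite{Lyu}. A compact invariant set is {\it minimal}
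if every orbit in it is dense in it.

\begin{theoalph}\label{thm:C}
Let $f(z)=z^2+a$, and let $P$ be the closure of the orbit of $0$.
\begin{enumerate}
\item If $f$ is at most finitely renormalizable and has no irrationally
indifferent cycle, then all the conditions of Theorem~\ref{thm:A} hold.
\item Suppose that $0\in J$ and that $P$ is minimal. If $P$ is not uniformly
perfect, then all the conditions of Theorem~\ref{thm:A} hold. If $P$ is
uniformly perfect, then $E(f,y)$ is absolute winning if and only if
$y\notin P$.
\end{enumerate}
\end{theoalph}

Part (1) includes Johnson's non-renormalizable real maps with no absolutely
continuous invariant probability~\cite{Johnson}. By~\cite{BRSS}, these maps are
not backward contracting.

\begin{coro}\label{cor:real}
Let $a\in\mathbb R$. Then some $E(f,y)$ fails to be absolute winning if and
only if $f$ is infinitely renormalizable and $P$ is uniformly perfect. This
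happens for the Feigenbaum polynomial.
\end{coro}

\begin{proof}
A quadratic polynomial has at most one non-repelling cycle in $\mathbb C$. For
real $a$ this cycle is invariant under complex conjugation, so its multiplier
is real and it is not irrationally indifferent. If $f$ is real and infinitely
renormalizable, then $P$ is a minimal Cantor set in $J$. For bounded
combinatorics $P$ has bounded geometry, so it is uniformly perfect; see
\cite[Chapters~III and~VI]{MS}. Now apply Theorem~\ref{thm:C}.
\end{proof}

The Feigenbaum polynomial has no neutral cycle and is expanding away from its
critical point (see the proof of Theorem~\ref{thm:C}). So backward contraction
cannot simply be deleted from Ji's theorem.

Section~\ref{sec:prelim} collects facts on games and distortion.
Section~\ref{sec:branches} shows how to avoid a target at the times in
$G_\delta(x)$. Section~\ref{sec:main} contains the main argument and the proofs
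of Theorems~\ref{thm:A} and~\ref{thm:B}. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:quadratic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The absolute game and the potential game}

Fix $\beta\in(0,1)$ and $S\subset J$. In both games Bob plays balls
$B_i=\BJ(b_i,R_i)$, $i\ge0$, with $b_i\in J$ and
\begin{equation}\label{eq:bob}
 d(b_{i+1},b_i)+R_{i+1}\le R_i,\qquad R_{i+1}\ge\beta R_i.
\end{equation}
Alice wins if $R_i\not\to0$. Otherwise the point of $\bigcap_iB_i$ is called
the {\it outcome}.

In the {\it absolute game}~\cite{Mc10}, Alice answers $B_i$ with one closed
ball of radius at most $\beta R_i$, which $B_{i+1}$ must avoid. She wins if Bob
cannot move or if the outcome is in $S$. The set $S$ is {\it absolute winning}
if she has a winning strategy for every $\beta$.

In the {\it $(s,\beta)$-potential game}~\cite[Appendix~C]{FSU}, where $s>0$,
Alice answers $B_i$ with at most countably many closed balls whose radii
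$\rho_j$ satisfy
\begin{equation}\label{eq:budget}
 \sum_j\rho_j^s\le(\beta R_i)^s.
\end{equation}
She may pass, and Bob may ignore her balls. She wins if the outcome lies in $S$
or in one of her balls. The set $S$ is {\it $(s,\beta)$-potential winning} if
she has a winning strategy. It is {\it $s_0$-potential winning} if this holds
for all $s>s_0$ and all $\beta$. The infimum $\sigma(S)$ of such $s_0$ is
clearly attained, and $S\subset S'$ implies $\sigma(S')\le\sigma(S)$.

\begin{prop}\label{prop:games}
Let $S,S_1,S_2,\ldots$ be subsets of $J$.
\begin{enumerate}
\item $\sigma(\bigcap_jS_j)=\sup_j\sigma(S_j)$.
\item $\sigma(S)\le\HD(J\setminus S)$.
\item $S$ is absolute winning if and only if $\sigma(S)=0$.
\item An absolute winning set meets every uniformly perfect set $X\subset J$.
\end{enumerate}
\end{prop}

Statement (2) is \cite[Proposition~4.6]{BHNS}, and (3) is from
\cite[Appendix~C]{FSU}. See \cite[Section~2.4]{Ji} for (1)--(3) in this
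setting. Statement (4), from~\cite{BFKRW}, holds because for $\beta=\kappa/8$
Bob can play balls of radii $\beta^ir_*$ centred in $X$.

\subsection{Distortion}

An inverse branch of an iterate of $f$ on a small ball omits one of two fixed
periodic orbits of period at least two. The Koebe theorems therefore take the
following spherical form; see \cite[Section~2.4]{PRL}. There are $K\ge1$ and
$0<\rho_0<\diam(J)/2$, depending only on $f$, with the following property. Let
$z\in J$ and $0<2r\le\rho_0$, and let $\phi$ be an inverse branch of an iterate
on $B(z,2r)$. Then, for $u,u'\in B(z,r)$ and $0<t\le r$,
\begin{gather}
 |D\phi(u)|\le K|D\phi(u')|,\label{eq:K1}\\
 K^{-1}|D\phi(z)|\,d(u,u')\le d(\phi(u),\phi(u'))\le K|D\phi(z)|\,d(u,u'),
 \label{eq:K2}\\
 \phi(B(z,t))\supset B\bigl(\phi(z),t|D\phi(z)|/K\bigr).\label{eq:K3}
\end{gather}
We fix $K$ and $\rho_0$ from now on.

\begin{lemm}\label{lem:normal}
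\leavevmode
\begin{enumerate}
\item For each $a>0$ there is $b>0$ such that $\diam f^n(B(x,a))\ge b$ for all
$x\in J$ and $n\ge0$.
\item For $0<\delta\le\rho_0$ and $M>0$ there is $T(\delta,M)$ such that
$n\le T(\delta,M)$ whenever $x\in J$, $n\in G_\delta(x)$ and $|Df^n(x)|\le M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $f$ is topologically exact on the compact set $J$, there is $n_0(a)$ with
$f^n(B(x,a))\supset J$ for all $x\in J$ and $n\ge n_0(a)$. The finitely many
remaining iterates are nonconstant, so (1) follows by compactness. In (2), put
$a=\delta/(2KM)$. By \eqref{eq:K3}, the set $f^n(B(x,a))$ lies in
$B(f^n(x),\delta/2)$, which does not contain $J$. Hence $n<n_0(a)$.
\end{proof}

\section{Inverse branches and potential winning}\label{sec:branches}

For $0<\delta\le\rho_0$ and $Y\subset J$, put
\[
 S_\delta(Y)=\bigl\{x\in J:
 \overline{\{f^n(x):n\in G_\delta(x)\}}\cap Y=\varnothing\bigr\}.
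\]

\begin{prop}\label{prop:target}
For every rational map $f$ of degree at least two,
$\sigma(S_\delta(Y))\le\HD(Y)$.
\end{prop}

The proof follows the branch counting of Wu~\cite{Wu} and
Ji~\cite[Section~3]{Ji}. Lemma~\ref{lem:normal} takes the place of uniform
expansion, and the count is uniform in the target point.

\subsection{Counting branches}

For $y\in J$, let $\cG(y)$ be the set of inverse branches on $B(y,\delta/2)$ of
the iterates $f^n$, $n\ge0$. We call $n$ the {\it time} of the branch. For
$\phi\in\cG(y)$ put
\[
 p_\phi=\phi(y),\qquad\tau_\phi=\frac{\delta|D\phi(y)|}{16K}.
\]
By \eqref{eq:K3},
\begin{equation}\label{eq:inner}
 B(p_\phi,4\tau_\phi)\subset\phi(B(y,\delta/4)).
\end{equation}
In particular $\tau_\phi\le\diam\CC$.

\begin{lemm}\label{lem:count}
For each $\beta\in(0,1)$ there is $M\ge1$ such that, for all $y,b\in J$ and
$R>0$, at most $M$ branches $\phi\in\cG(y)$ satisfy $R\le\tau_\phi<R/\beta$ and
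$d(p_\phi,b)<2R$.
\end{lemm}

\begin{proof}
Let $\phi,\psi$ be two such branches, with times $n\le n'$. Then
$d(p_\phi,p_\psi)<4\tau_\phi$. By \eqref{eq:inner} we have $p_\psi=\phi(u)$
with $u\in J\cap B(y,\delta/4)$. If $n=n'$, then $u=y$ and $\phi=\psi$. In
general, the branch $f^n\circ\psi$ shows that $n'-n\in G_{\delta/2}(u)$, and
\eqref{eq:K1} gives
\[
 |Df^{n'-n}(u)|=\frac{|D\phi(u)|}{|D\psi(y)|}
 \le K\frac{\tau_\phi}{\tau_\psi}\le\frac K\beta.
\]
So we can take $M=T(\delta/2,K/\beta)+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:target}}

Fix $s>\HD(Y)$ and $\beta\in(0,1)$, and let $R_0$ be the radius of Bob's first
ball. By Lemma~\ref{lem:normal}(2), the branches with $\tau_\phi\ge R_0$ have
bounded time. Hence there is $M_0$, independent of $y$, such that $\cG(y)$
contains at most $M_0$ of them.

As $s>\HD(Y)$, we can cover $Y$ by countably many balls $B(y_j,\epsilon_j)$,
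with $y_j\in J$, such that the numbers $\eta_j=16K^2\epsilon_j/\delta$ satisfy
\begin{equation}\label{eq:eta}
 M\sum_j\eta_j^s\le\beta^{2s},\qquad
 M_0(\diam\CC)^s\sum_j\eta_j^s\le(\beta R_0)^s.
\end{equation}
In particular $\eta_j<\beta$ and $\epsilon_j<\delta/4$. For
$\phi\in\cG(y_j)$, put $H_{j,\phi}=\BJ(p_\phi,\eta_j\tau_\phi)$.

At turn $0$, Alice chooses all $H_{j,\phi}$ with $\tau_\phi\ge R_0$. At turn
$i\ge1$, she chooses all $H_{j,\phi}$ that meet $B_i$ and have
$R_i\le\tau_\phi<R_{i-1}$. In the latter case $\tau_\phi<R_i/\beta$ and
$d(p_\phi,b_i)<2R_i$, so by Lemma~\ref{lem:count} there are at most $M$ such
balls for each $j$. Thus \eqref{eq:eta} gives \eqref{eq:budget} at every turn.

Suppose that $R_i\to0$ and that the outcome $x$ lies in none of Alice's balls.
Then $x$ lies in no $H_{j,\phi}$, since such a ball would meet every $B_i$ and
would have been chosen. Now suppose that $n\in G_\delta(x)$ and
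$f^n(x)\in B(y_j,\epsilon_j)$. The branch sending $f^n(x)$ to $x$ restricts to
some $\phi\in\cG(y_j)$, and \eqref{eq:K2} gives
$d(x,p_\phi)\le K\epsilon_j|D\phi(y_j)|=\eta_j\tau_\phi$. This is a
contradiction. Hence $\{f^n(x):n\in G_\delta(x)\}$ misses the open set
$\bigcup_jB(y_j,\epsilon_j)\supset Y$, and $x\in S_\delta(Y)$. \qed

\section{Conical points and hyperbolic sets}\label{sec:main}

Put $L=100K^4$ and $C=16K^6L$. This section proves the following alternative,
from which we first derive Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{prop}\label{prop:alternative}
Let $f$ be any rational map of degree at least two. For each $0<\theta\le1/C$
and each integer $N\ge2$, at least one of the following holds.
\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item $\Jhyp$ is $(s,\beta)$-potential winning for all $s>0$ and
$\beta\in(0,1)$ with $N(C\theta/\beta^2)^s\le1$.
\item There is a uniformly perfect set $X\subset J\setminus\Jcon$ which, for
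each $s>0$ with $N(\theta/C)^s\ge2$, meets every $(s,\theta/C)$-potential
winning set.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $s>s'>\sigma(\Jcon)$ and $\beta\in(0,1)$. For small $\theta$, take
$N=\lceil2(C/\theta)^{s'}\rceil$. Since $\Jcon$ is $(s',\theta/C)$-potential
winning, (II) is impossible. Moreover $N(C\theta/\beta^2)^s\to0$ as
$\theta\to0$. By (I), the set $\Jhyp$ is $(s,\beta)$-potential winning. Hence
$\sigma(\Jhyp)\le\sigma(\Jcon)$. Together with $\Jhyp\subset\Jcon$ and
Proposition~\ref{prop:games}(2), this proves \eqref{eq:B1}.

Let $S=\bigcap_{m\ge1}S_{\rho_0/m}(Y)$. Propositions~\ref{prop:games}(1)
and~\ref{prop:target} give $\sigma(S)\le\HD(Y)$. By \eqref{eq:alltimes} we have
$\Jhyp\cap S\subset E(f,Y)$, and \eqref{eq:B2} follows.

If $2\delta<\dist(y,P(f))$ and $\delta\le\rho_0$, then every $n$ with
$f^n(x)\in B(y,\delta)$ belongs to $G_\delta(x)$. So $S\subset E(f,Y)$ when
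$Y\cap P(f)=\varnothing$, and then $\sigma(E(f,Y))\le\HD(Y)$.

Finally, if $f$ is expanding away from a countable set $Y_0$, then
$E(f,Y_0)\subset\Jhyp$. Hence
$\sigma(\Jhyp)\le\sigma(E(f,Y_0))\le\sup_{y\in J}\sigma(E(f,y))$. With
\eqref{eq:B1} and \eqref{eq:B2} this gives \eqref{eq:B3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (3) implies (2), and (2) implies (1) by
Proposition~\ref{prop:games}(4). If (1) holds, then (II) never occurs. Taking
$N=2$ and $\theta\to0$ in (I) gives $\sigma(\Jhyp)=0$, which is (3). The
assertions about (4) follow from \eqref{eq:B2} and \eqref{eq:B3}.
\end{proof}

For the rest of the section, $\theta$ and $N$ are fixed.

\subsection{States and paths}

For each $r=2^{-k}\le\rho_0/10$, $k\in\mathbb Z$, fix a finite set
$Z_r\subset J$ such that the balls $B(z,r/2)$, $z\in Z_r$, cover $J$. A
{\it state} is a pair $v=(z,r)$ with $z\in Z_r$. For each $\epsilon>0$, only
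finitely many states have $r\ge\epsilon$. For each state $v=(z,r)$, fix a
finite set $W_v\subset J\cap B(z,r)$ such that the balls $B(w,\theta r/(2K))$,
$w\in W_v$, cover $J\cap B(z,r)$.

To each $w\in W_v$ we attach a new state $v\cdot w$, by making the ball
$B(w,\theta r)$ about as large as a univalent iterate allows. Put
$\ell_k=\theta r|Df^k(w)|$. Call $k\ge0$ {\it admissible} for $(v,w)$ if
\[
 0<40\ell_k\le\rho_0\quad\text{and}\quad k\in G_{40\ell_k}(w).
\]
The integer $0$ is admissible. Fix an admissible $n$ such that $2\ell_n\ge\ell_k$
for all admissible $k$. Then fix a state $v\cdot w=(z',r')$ with
$2\ell_n\le r'<4\ell_n$ and $d(z',f^n(w))<r'/2$. Thus
\begin{equation}\label{eq:maximal}
 r'\ge\ell_k\quad\text{for every admissible }k.
\end{equation}
Let $\phi=\phi_{v,w}$ be the branch of $f^{-n}$ on $B(f^n(w),40\ell_n)$ that
sends $f^n(w)$ to $w$. We have $\ell_n|D\phi(f^n(w))|=\theta r$ and
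\[
 B(f^n(w),\ell_n)\subset B(z',r')\subset B(z',4r')\subset B(f^n(w),20\ell_n).
\]
Therefore \eqref{eq:K1}--\eqref{eq:K3} give
\begin{gather}
 B(w,\theta r/K)\subset\phi(B(z',r')),\qquad
 \phi(B(z',4r'))\subset B(w,20K\theta r)\subset B(z,2r),\label{eq:edge}\\
 2\theta r/K\le r'|D\phi(z')|\le4K\theta r.\label{eq:edgeder}
\end{gather}

A {\it path} is a sequence of states $v_i=(z_i,r_i)$ and points
$w_i\in W_{v_i}$ with $v_{i+1}=v_i\cdot w_i$. Put $\Phi_0=\mathrm{id}$ and
$\Phi_{i+1}=\Phi_i\circ\phi_{v_i,w_i}$. By \eqref{eq:edge}, $\Phi_i$ is an
inverse branch of an iterate $f^{n_i}$ on $B(z_i,4r_i)$, where
$0=n_0\le n_1\le\cdots$. Define
\[
 p_i=\Phi_i(z_i),\qquad h_i=r_i|D\Phi_i(z_i)|,\qquad D_i=\BJ(p_i,4Kh_i).
\]
From \eqref{eq:K1}, \eqref{eq:K2}, \eqref{eq:edge} and \eqref{eq:edgeder} we
obtain
\begin{gather}
 2\theta/K^2\le h_{i+1}/h_i\le4K^2\theta\le1/2,\label{eq:ratio}\\
 \frac{h_i}{Kr_i}\,d(u,u')\le d(\Phi_i(u),\Phi_i(u'))
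 \le\frac{Kh_i}{r_i}\,d(u,u')\quad\text{for }u,u'\in B(z_i,2r_i).
 \label{eq:bilip}
\end{gather}
In particular $d(p_{i+1},p_i)\le2Kh_i$, so the balls $D_i$ satisfy the nesting
condition in \eqref{eq:bob}. An infinite path therefore has an {\it end point}
$x=\lim p_i\in J$. Put $x_i=f^{n_i}(x)$. For $j>i$ we have
$p_j\in\Phi_i(B(w_i,20K\theta r_i))$ by \eqref{eq:edge}. Letting $j\to\infty$
and using \eqref{eq:K1}, we get
\begin{equation}\label{eq:end}
 x=\Phi_i(x_i),\qquad d(x_i,w_i)\le20K\theta r_i,\qquad
 \frac{r_i}{Kh_i}\le|Df^{n_i}(x)|\le\frac{Kr_i}{h_i}.
\end{equation}

\begin{lemm}\label{lem:paths}
Let $x$ be the end point of an infinite path.
\begin{enumerate}
\item If the path visits only finitely many states, then $x\in\Jhyp$.
\item If the path visits no state twice, then $x\notin\Jcon$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Only finitely many pairs $(v_i,w_i)$ occur. So $\inf r_i>0$, and
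$n_{i+1}-n_i\le T$ for some $T\ge1$. By \eqref{eq:ratio} and \eqref{eq:end},
there is $c>0$ with $|Df^{n_j-n_i}(x_i)|\ge c\,2^{j-i}$ for $j\ge i$. In
particular $n_j\to\infty$.

Given $m,k\ge0$, let $i$ be the largest index with $n_i\le m$, and let $j\ge i$
be the least index with $n_j\ge m+k$. Then $m-n_i\le T$, $n_j-m-k\le T$ and
$j-i\ge k/T$. With $A=\max\{1,\sup|Df|\}$, the chain rule yields
\[
 |Df^k(f^m(x))|\ge cA^{-2T}2^{k/T}.
\]
This inequality passes to the closure of the orbit of $x$, which is therefore
hyperbolic.

(2) Here $r_i\to0$. Suppose that $G_\delta(x)$ is infinite, where we may assume
$\delta\le\rho_0$. By Lemma~\ref{lem:normal}(2), $|Df^m(x)|\to\infty$ as
$m\to\infty$ in $G_\delta(x)$. For $m\in G_\delta(x)$, let $i=i(m)$ be the least
index such that
\[
 t:=\theta h_i|Df^m(x)|\le\frac{\delta}{100K^3}.
\]
Then $i(m)\to\infty$. For large $m$, \eqref{eq:ratio} gives
$t\ge t_*:=\theta\delta/(50K^5)$. We show that $\max\{r_i,r_{i+1}\}$ is bounded
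below independently of $m$, which contradicts $r_i\to0$.

Suppose first that $k=m-n_i\ge0$. Compose the branch of $f^{-m}$ sending
$f^m(x)$ to $x$ with $f^{n_i}$. This gives a branch $\chi$ of $f^{-k}$ on
$B(f^m(x),\delta)$ with $\chi(f^m(x))=x_i$. By \eqref{eq:end},
\[
 \frac{\theta r_i}{Kt}\le|D\chi(f^m(x))|\le\frac{K\theta r_i}{t}.
\]
By \eqref{eq:K3}, the set $\chi(B(f^m(x),\delta/2))$ contains
$B(x_i,50K\theta r_i)$, and hence contains $w_i$. So by \eqref{eq:K1} the
number $\ell_k=\theta r_i|Df^k(w_i)|$ lies between $t/K^2$ and $K^2t$. In
particular $40\ell_k<\delta/2$, and $\chi$ is defined on
$B(f^k(w_i),40\ell_k)$. Thus $k$ is admissible for $(v_i,w_i)$, and
\eqref{eq:maximal} gives $r_{i+1}\ge t_*/K^2$.

Suppose next that $m<n_i$. Then $\xi=f^m\circ\Phi_i$ is an inverse branch of
$f^{n_i-m}$ on $B(z_i,4r_i)$. By \eqref{eq:end},
$|D\xi(x_i)|\ge t/(K\theta r_i)\ge t_*/(Kr_i)$. By \eqref{eq:K1} and
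\eqref{eq:K3}, the map $f^{n_i-m}$ sends $B(\xi(z_i),t_*/K^3)$ into
$B(z_i,r_i)$. Since $\xi(z_i)\in J$, Lemma~\ref{lem:normal}(1) bounds $r_i$
from below.
\end{proof}

\subsection{Safe sets}

An {\it offer} at a state $v=(z,r)$ is a set of $N$ points of $W_v$ whose
mutual distances are at least $L\theta r$. A set $\cS$ of states is {\it safe}
if, for every $v\in\cS$, every offer at $v$ contains a point $w$ with
$v\cdot w\in\cS$. Let $\cA$ be the union of all {\it finite} safe sets.

The next lemma combines the usual pruning procedure for games on finite graphs
with a diagonal argument.

\begin{lemm}\label{lem:safe}
One can choose an offer $O(v)$ at every state $v\notin\cA$ so that:
\begin{enumerate}
\item $v\cdot w\notin\cA$ for all $w\in O(v)$;
\item a path with $v_0\notin\cA$ and $w_i\in O(v_i)$ for all $i$ visits no
state twice.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $F_m$ be the finite set of states with $r\ge2^{-m}$. Starting from $F_m$,
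delete states one at a time as follows. If the current set is not safe, it
contains a state $v$ with an offer $O_m(v)$ such that no $v\cdot w$,
$w\in O_m(v)$, lies in the current set. Record this offer and delete $v$. The
process ends with a safe set $\cS_m\subset\cA$, possibly empty.

Every safe subset of $F_m$ is contained in $\cS_m$, because none of its states
can be the first of them to be deleted. So every state in $\cA$ belongs to
$\cS_m$ for all large $m$.

For $v\notin\cA$, the offer $O_m(v)$ is defined for all large $m$. There are
countably many states and finitely many offers at each. Hence, along a
subsequence of $m$, the offer $O_m(v)$ is eventually constant for each
$v\notin\cA$. Call its eventual value $O(v)$.

If $w\in O(v)$, then $v\cdot w\notin\cS_m$ for infinitely many $m$. This proves
(1). If (2) fails, there is a finite closed path outside $\cA$ that follows
$O$. Choose $m$ such that all its states lie in $F_m$ and satisfy $O_m=O$. All
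these states were deleted from $F_m$, each strictly later than its successor on
the path. This is impossible on a closed path.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alternative}}

\noindent{\it Case 1: every state belongs to $\cA$.} We prove (I). Let
$N(C\theta/\beta^2)^s\le1$, so that $\theta\le\beta^2/C$. We may assume that
Bob's radii tend to zero.

Alice passes until Bob plays a ball $\BJ(b,R)$ with $R\le\rho_0/40$. She takes
a state $v_0=(z_0,r_0)$ with $2R<r_0\le4R$ and $d(z_0,b)<r_0/2$, and a finite
safe set $\cS$ containing $v_0$. She then builds a path in $\cS$ in stages. At
the start of stage $i$ the path has been defined up to $v_i$, and Bob's current
ball $B$, of radius $R$, satisfies
\begin{equation}\label{eq:invariant}
 B\subset\Phi_i(B(z_i,r_i)),\qquad R\ge\frac{\beta h_i}{8K^5}.
\end{equation}
This holds for $i=0$, since $h_0=r_0$.

Let $U=\{w\in W_{v_i}:v_i\cdot w\notin\cS\}$. Let $U'$ be a maximal subset of
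$U$ with mutual distances at least $L\theta r_i$. Since $\cS$ is safe, $U'$ has
fewer than $N$ points. Alice chooses the balls
\[
 \BJ(\Phi_i(w),2KL\theta h_i),\qquad w\in U'.
\]
This is legal, because \eqref{eq:invariant} gives
$N(2KL\theta h_i)^s\le N(C\theta R/\beta)^s\le(\beta R)^s$.

Note that $R\ge\theta h_i/(2K^3)$. Alice now passes until Bob first plays a
ball $B'=\BJ(b',R')$ with $R'<\theta h_i/(2K^3)$. By \eqref{eq:bob},
\begin{equation}\label{eq:newradius}
 R'\ge\frac{\beta\theta h_i}{2K^3}.
\end{equation}
Write $b'=\Phi_i(u)$ with $u\in J\cap B(z_i,r_i)$, and take $w_i\in W_{v_i}$
with $d(u,w_i)<\theta r_i/(2K)$. Since $|D\Phi_i(u)|\ge h_i/(Kr_i)$, the
inclusion \eqref{eq:K3} at $u$ gives
\[
 B'\subset\Phi_i\bigl(B(u,\theta r_i/(2K))\bigr)
 \subset\Phi_i\bigl(B(w_i,\theta r_i/K)\bigr).
\]

If $w_i\in U$, then $d(w_i,w)<L\theta r_i$ for some $w\in U'$. By
\eqref{eq:bilip}, $B'$ lies in one of the balls that Alice has chosen, and she
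wins by passing from now on. If $w_i\notin U$, she puts
$v_{i+1}=v_i\cdot w_i\in\cS$. By \eqref{eq:edge}, \eqref{eq:ratio} and
\eqref{eq:newradius}, the ball $B'$ satisfies \eqref{eq:invariant} with $i+1$
in place of $i$, and stage $i+1$ begins.

If there are infinitely many stages, then the outcome lies in every $D_i$, by
\eqref{eq:invariant} and \eqref{eq:bilip}. It is thus the end point of a path
in the finite set $\cS$. By Lemma~\ref{lem:paths}(1) it belongs to $\Jhyp$.

\medskip
\noindent{\it Case 2: some state $v_0$ is not in $\cA$.} We prove (II).
Consider the paths from $v_0$ with $w_i\in O(v_i)$ for all $i$, and let $X$ be
the set of their end points. It is nonempty and compact. By
Lemmas~\ref{lem:safe} and~\ref{lem:paths}(2), $X\subset J\setminus\Jcon$.

Such a path, defined up to $v_i$, has $N$ continuations, which give $N$
candidates for $D_{i+1}$. By \eqref{eq:edge} and \eqref{eq:bilip}, their
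centres are at mutual distance at least
$(L-40K)\theta h_i/K\ge60K^3\theta h_i$. By \eqref{eq:ratio}, their radii are
at most $16K^3\theta h_i$. Hence
\begin{equation}\label{eq:separated}
 \text{distinct candidates for $D_{i+1}$ are at distance at least }
 28\theta h_i.
\end{equation}
So, for each $x\in X$ and each index $i$ of its path, some $x'\in X$ satisfies
$28\theta h_i\le d(x,x')\le8Kh_i$. Since $h_0=r_0$, this and \eqref{eq:ratio}
show that $X$ is uniformly perfect.

It remains to treat the potential game, for which we use the potential function
of~\cite[Appendix~C]{FSU}. Put $\beta=\theta/C$ and assume $N\beta^s\ge2$. Let
Alice follow an $(s,\beta)$-winning strategy for a set $S$. Bob will play
$B_i=D_i$ along one of the above paths, so that $R_i=4Kh_i$. These moves are
legal by \eqref{eq:ratio}. Let $\Pi_i$ be the sum of the $s$-th powers of the
radii of those balls that Alice chose before turn $i$ and that meet $D_i$. We
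show that Bob can maintain
\begin{equation}\label{eq:potential}
 \Pi_i\le(\beta R_i)^s.
\end{equation}

We have $\Pi_0=0$. Assume \eqref{eq:potential}, and consider the balls counted
in $\Pi_i$ together with those chosen at turn $i$. The $s$-th powers of their
radii sum to at most $2(\beta R_i)^s$. Each has radius at most
$\beta R_i\le\theta h_i$, so by \eqref{eq:separated} it meets at most one
candidate for $D_{i+1}$. Bob can therefore pick a candidate with
\[
 \Pi_{i+1}\le\frac2N(\beta R_i)^s\le(\beta^2R_i)^s\le(\beta R_{i+1})^s.
\]
Thus $\Pi_i\to0$, and the outcome lies in none of Alice's balls. Since her
strategy wins, the outcome belongs to $S\cap X$. \qed

\section{Quadratic polynomials}\label{sec:quadratic}

In this section $f(z)=z^2+a$. We use the Euclidean metric, which is comparable
to the spherical one on $J$. A {\it pull-back} of a set by $f^n$ is a component
of its preimage under $f^n$. The annulus $\{1<|z|<R\}$ has modulus $\log R$. We
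use the fact that an annulus of large modulus surrounding $0$ contains an
essential round annulus centred at $0$, with a bounded loss of modulus;
see~\cite[Theorem~2.1]{Mc94}.

\subsection{Large collars}

\begin{defi}
We say that $f$ has {\it large collars} if $0\in J$ and, for every $Q\ge2$,
there are $r\in(0,1/Q]$ and an open set $U$ with $0\in U\subset B(0,r)$ such
that the following holds. If $x\in J$ and $n\ge0$ is the first time with
$f^n(x)\in U$, then an inverse branch of $f^n$ on $B(0,Qr)$ sends $f^n(x)$ to
$x$.
\end{defi}

This is the univalent pull-back condition of Rivera-Letelier~\cite{RL},
required only along a sequence of scales. The next proof uses the separation
argument of~\cite{Mc10}.

\begin{lemm}\label{lem:collars}
If $f$ has large collars and is expanding away from $\{0\}$, then
$J\setminus\Jcon$ contains no uniformly perfect set.
\end{lemm}

\begin{proof}
Let $X\subset J$ be uniformly perfect, with constants $\kappa$ and $r_*$. Since
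$E(f,0)\subset\Jhyp$, it suffices to show that $X$ meets $E(f,0)$. Put
$\lambda=\kappa/32$ and $t_k=\lambda^kr_*$. Take $Q\ge16/\lambda^2$ with
$4(|a|+2)/Q<t_1$, and let $r$ and $U$ be as in the definition.

For each inverse branch $\phi$ of an iterate on $B(0,Qr)$, put
\[
 p_\phi=\phi(0),\qquad\tau_\phi=r|\phi'(0)|,\qquad H_\phi=B(p_\phi,4\tau_\phi).
\]
By the Koebe theorems, $\phi(U)\subset H_\phi$, and the image of $\phi$
contains $B(p_\phi,Q\tau_\phi/4)$. This image lies in $B(0,|a|+2)$, because
$|f(z)|\ge|z|$ outside that disc. Hence $\tau_\phi<t_1$.

Let $\phi\ne\psi$ have times $n\le n'$. Then $p_\phi$ is not in the image of
$\psi$. For $n=n'$ this holds because $f^n$ is injective on that image. For
$n<n'$ it holds because $p_\phi$ is a critical point of $f^{n'}$. Therefore
\begin{equation}\label{eq:apart}
 |p_\phi-p_\psi|\ge\tfrac14Q\min\{\tau_\phi,\tau_\psi\}.
\end{equation}

We construct nested closed discs $\Delta_k=\overline B(x_k,t_k)$, with
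$x_k\in X$, such that $\Delta_k$ misses every $H_\phi$ with
$\tau_\phi\ge t_{k+1}$. Any $x_0\in X$ will do. Given $\Delta_k$, consider the
discs $H_\phi$ that meet $\Delta_k$ and have $t_{k+2}\le\tau_\phi<t_{k+1}$.
Their centres lie in $B(x_k,2t_k)$, so by \eqref{eq:apart} there is at most one
of them. If there is none, put $x_{k+1}=x_k$. Otherwise, take $x'\in X$ with
$\kappa t_k/2\le|x'-x_k|\le t_k/2$. One of $x_k$ and $x'$ is at distance at
least $\kappa t_k/4=8t_{k+1}$ from $p_\phi$, and we take it as $x_{k+1}$.

The point $\lim x_k\in X$ lies in no $H_\phi$. So its orbit never enters $U$,
and it belongs to $E(f,0)$.
\end{proof}

\begin{lemm}\label{lem:yoccoz}
Suppose that $f$ is at most finitely renormalizable, that all its cycles in
$\mathbb C$ are repelling, and that $0\in J$ is recurrent. Then $f$ has large
collars.
\end{lemm}

\begin{proof}
We claim that for each $M>1$ there are topological discs
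$0\in U\Subset\widehat U$ such that $\diam\widehat U<1/M$, the annulus between
them has modulus greater than $M$, and
\begin{equation}\label{eq:critical}
 \text{every pull-back of $\widehat U$ by $f^m$, $m\ge1$, that contains $0$
 lies in }U.
\end{equation}

First let $f$ be non-renormalizable. Let $V^0\supset V^1\supset\cdots$ be the
interiors of the puzzle pieces of its principal nest. Thus $V^{k+1}$ is the
pull-back of $V^k$ along the first return of $0$ to $V^k$. Puzzle pieces are
nested or have disjoint interiors, so $U=V^{k+1}$ and $\widehat U=V^k$ satisfy
\eqref{eq:critical}. There are infinitely many non-central levels, and
Lyubich~\cite[Theorem~III]{Lyu} proved that the moduli of the annuli
$V^k\setminus\overline{V^{k+1}}$ grow at least linearly along the corresponding
subsequence. In particular these moduli are unbounded, and $\diam V^k\to0$.
This gives the claim.

In general, let $g=f^p:V'\to V$ be the last renormalization of $f$, with filled
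Julia set $K_g$. By the straightening theorem~\cite{DH}, after shrinking $V$
the map $g$ is quasiconformally conjugate to a restriction of a polynomial of
the kind just treated. Hence the claim holds for $g$. The compact sets
$f^j(K_g)$, $0<j<p$, do not contain $0$. So for small $\widehat U$, the
relation $f^m(0)\in\widehat U$ forces $p\mid m$. Since $V'$ is a component of
$f^{-p}(V)$, the pull-back of $\widehat U$ by $f^m$ containing $0$ is then a
pull-back by $g^{m/p}$. This proves the claim for $f$.

Now let the orbit of $x$ first enter $U$ at time $n$. For $0\le j<n$, the
pull-back of $\widehat U$ by $f^{n-j}$ containing $f^j(x)$ is not contained in
$U$. By \eqref{eq:critical} it does not contain $0$. So an inverse branch of
$f^n$ on $\widehat U$ sends $f^n(x)$ to $x$. If $M$ is large in terms of $Q$,
there is $r$ with $U\subset B(0,r)$ and $B(0,Qr)\subset\widehat U$.
\end{proof}

\begin{lemm}\label{lem:gap}
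If $0\in J$ and $P$ is minimal but not uniformly perfect, then $f$ has large
collars.
\end{lemm}

\begin{proof}
For each $\kappa\in(0,1)$ there are $z\in P$ and $t\in(0,1]$ such that $P$
misses $\{\kappa t\le|w-z|\le t\}$. Let $q\ge0$ be the first time with
$f^q(0)\in B(z,t)$. Then $f^q(0)\in B(z,\kappa t)$. By minimality of $q$, the
pull-backs of $B(z,t)$ along $f(0),\dots,f^{q-1}(0)$ do not contain $0$. So
$f^q$ has degree at most two on the pull-back containing $0$, and has no
critical point there other than $0$. Pulling back the annulus, we obtain an
annulus in $B(0,|a|+3)\setminus P$ that surrounds $0$ and has modulus at least
$\frac12\log(1/\kappa)$.

Consequently, for each $R\ge300$ there is $r\in(0,1/R]$ with
\[
 P\cap B(0,Rr)\subset B(0,r).
\]
We show that $U=B(0,100r)$ satisfies the definition with $Q=R/100$.

Let the orbit of $x$ first enter $U$ at time $n$. Suppose that the pull-back of
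$B(0,Rr)$ by $f^{n-j}$ containing $f^j(x)$ contains $0$ for some $j<n$. Take
the largest such $j$, and put $m=n-j$ and $b=f^m(0)$. Then $|b|<r$, and $f^{m-1}$
has an inverse branch $\phi$ on $B(0,Rr)$ with $\phi(b)=a$ and
$\phi(f^n(x))=f^{j+1}(x)$.

Put $\mu=|\phi'(b)|$. By the one-quarter theorem,
$\phi(B(b,r))\supset B(a,\mu r/4)$. Hence
\[
 f^m\bigl(B(0,\sqrt{\mu r}/2)\bigr)\subset B(0,2r).
\]
Since $0\in J$, the map $f^m$ cannot send $B(0,2r)$ into itself. So $\mu<16r$.
Moreover $|f^n(x)-b|<101r\le(R-1)r/2$. The Koebe growth theorem on
$B(b,(R-1)r)$ now gives
\[
 |f^j(x)|^2=|f^{j+1}(x)-a|\le4\mu\cdot101r<(100r)^2.
\]
Thus $f^j(x)\in U$, contrary to the choice of $n$. So none of these pull-backs
contains $0$, and the required branch exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

(1) If $0\notin J$ or $0$ is not recurrent, then $J\setminus\Jcon$ is countable
by Fact~\ref{fact:zero}(3), and Theorem~\ref{thm:A} applies. Otherwise $f$ has
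no attracting or parabolic cycle in $\mathbb C$, so all its cycles in
$\mathbb C$ are repelling. An at most finitely renormalizable polynomial
without neutral cycles is expanding away from critical points; see \cite{KvS}
and \cite[Section~2.1]{RLS}. Lemmas~\ref{lem:yoccoz} and~\ref{lem:collars} now
give condition (1) of Theorem~\ref{thm:A}.

(2) Ma\~n\'e's theorem~\cite{Mane} states that a compact forward invariant
subset of $J$ is hyperbolic if it contains no critical or parabolic point and
misses the $\omega$-limit set of every recurrent critical point. Here $f$ has
no parabolic cycle, since $0\in J$. By minimality, a compact forward invariant
set that misses $0$ also misses $P$. Hence $f$ is expanding away from $\{0\}$.

If $P$ is not uniformly perfect, then Lemmas~\ref{lem:gap}
and~\ref{lem:collars} give condition (1) of Theorem~\ref{thm:A}. Suppose that
$P$ is uniformly perfect. For $y\in P$, minimality gives
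$E(f,y)\cap P=\varnothing$, so $E(f,y)$ is not absolute winning by
Proposition~\ref{prop:games}(4). For $y\in J\setminus P$ we have
$y\notin P(f)$, so $E(f,y)$ is absolute winning by Theorem~\ref{thm:B}. \qed

\begin{thebibliography}{99}
\small
\bibitem{AN} A. G. Abercrombie and R. Nair, An exceptional set in the ergodic
theory of rational maps of the Riemann sphere, {\it Ergodic Theory Dynam.
Systems} 17 (1997).

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim and D. Simmons, Schmidt
games and Cantor winning sets, {\it Ergodic Theory Dynam. Systems};
arXiv:1804.06499.

\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss,
The set of badly approximable vectors is strongly $C^1$ incompressible,
{\it Math. Proc. Cambridge Philos. Soc.} 153 (2012).

\bibitem{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen and S. van Strien, Large
derivatives, backward contraction and invariant densities for interval maps,
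{\it Invent. Math.} 172 (2008).

\bibitem{CG} S. Campos and K. Gelfert, Exceptional sets for nonuniformly
expanding maps, {\it Nonlinearity} 29 (2016).

\bibitem{DH} A. Douady and J. H. Hubbard, On the dynamics of polynomial-like
mappings, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 18 (1985).

\bibitem{Duvall} J. Duvall, Absolute winning exceptional sets for intermittent
interval maps, arXiv:2607.07947.

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, Diophantine
approximation and the geometry of limit sets in Gromov hyperbolic metric
spaces, {\it Mem. Amer. Math. Soc.} 254 (2018).

\bibitem{Ji} H. Ji, Absolute winning properties of exceptional sets for
rational maps, arXiv:2610.27796.

\bibitem{Johnson} S. D. Johnson, Singular measures without restrictive
intervals, {\it Comm. Math. Phys.} 110 (1987).

\bibitem{KvS} O. Kozlovski and S. van Strien, Local connectivity and
quasi-conformal rigidity of non-renormalizable polynomials, {\it Proc. Lond.
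Math. Soc.} 99 (2009).

\bibitem{Lyu} M. Lyubich, Dynamics of quadratic polynomials, I--II, {\it Acta
Math.} 178 (1997).

\bibitem{Mane} R. Ma\~n\'e, On a theorem of Fatou, {\it Bol. Soc. Brasil. Mat.}
24 (1993).

\bibitem{Mc94} C. T. McMullen, {\it Complex Dynamics and Renormalization},
Princeton University Press, 1994.

\bibitem{Mc10} C. T. McMullen, Winning sets, quasiconformal maps and
Diophantine approximation, {\it Geom. Funct. Anal.} 20 (2010).

\bibitem{MS} W. de Melo and S. van Strien, {\it One-Dimensional Dynamics},
Springer, 1993.

\bibitem{Prz} F. Przytycki, Conical limit set and Poincar\'e exponent for
iterations of rational functions, {\it Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{PRL} F. Przytycki and J. Rivera-Letelier, Statistical properties of
topological Collet--Eckmann maps, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 40
(2007); arXiv:math/0603459.

\bibitem{RL} J. Rivera-Letelier, A connecting lemma for rational maps
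satisfying a no-growth condition, {\it Ergodic Theory Dynam. Systems} 27
(2007).

\bibitem{RLS} J. Rivera-Letelier and W. Shen, Statistical properties of
one-dimensional maps under weak hyperbolicity assumptions, {\it Ann. Sci.
\'Ec. Norm. Sup\'er.} 47 (2014).

\bibitem{Tseng} J. Tseng, Schmidt games and Markov partitions,
{\it Nonlinearity} 22 (2009).

\bibitem{Urb} M. Urba\'nski, Rational functions with no recurrent critical
points, {\it Ergodic Theory Dynam. Systems} 14 (1994).

\bibitem{Wu} W. Wu, On non-dense orbits of certain non-algebraic dynamical
systems, {\it J. Dynam. Differential Equations} 30 (2018).
\end{thebibliography}
\end{document}
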